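# Ferromagnetic Order and the Curie Line of the $XY$ Spin Fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The para-ferromagnetic transition of the three-dimensional $XY$ spin fluid with a soft core and Yukawa interactions is established without closure approximations, for any ratio of magnetic to nonmagnetic attraction. Both ends of the Curie line are found exactly. At high density the Curie temperature is asymptotic to $2\pi e\rho$, and the magnetization tends to the Curie-Weiss curve. At low temperature the transition occurs at a chemical potential that tends to the ground state energy per particle. For a long but finite screening length, the paramagnetic and ferromagnetic regions predicted by mean field theory are shown to persist, with true spontaneous magnetization in the latter.

PACS number(s): 05.20.Jj, 05.70.Fh, 64.60.Cn, 75.50.Mm

In a spin fluid the carriers of magnetic order are free to move, so that ordering and condensation drive each other. Mean field (MF) theory predicts a Curie line that ends on the gas-liquid binodal [1,2]. For planar spins, Omelyan, Fenz, Mryglod, and Folk [3] computed the phase diagram from the Ornstein-Zernike equation with a soft mean spherical closure and found good agreement with simulations. The error of such a closure is uncontrolled. These calculations therefore establish neither the existence of the ordered phase nor any exact property of its boundary.

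Rigorous results are available for related systems. Ordering was proved for fluids with Ising spins [4] and with infinite-range exchange [5]. The closest work on planar spins treats a two-dimensional hard-core fluid at low temperature and high density by comparison with a lattice model [6]. In three dimensions, a proof of $XY$ order without reflection positivity [7] has been followed by results for frozen random positions [8,9]. For long interaction range, the MF free energy is known to be the correct limit [10]. This does not decide whether order exists at a finite range, a question settled for Ising lattices in Ref. [11]. To our knowledge, the Curie line has not been located in any limit for a fluid with a continuous spin symmetry and exponentially decaying exchange.

In this Letter we prove that the fluid of Ref. [3] has a magnetic transition on *every* isotherm, and we determine both ends of its Curie line. We also obtain its spontaneous magnetization at long screening length. No assumption is made on the liquid or crystalline structure of the dense states.

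Consider particles with positions in three dimensions, unit planar spins ${\bf s}_i$, and energy

$$U=\sum_{i<j}\Big[\phi(r_{ij})-J(r_{ij})\big(R^{-1}+{\bf s}_i\cdot{\bf s}_j\big)\Big]-H\sum_i s_i^x ,\tag{1}$$

$$\phi(r)=(2r^{-6}-1)_+^2,\qquad J(r)=\frac{e^{1-r/\lambda}}{\lambda^2 r},\tag{2}$$

where $x_+=\max(x,0)$ and $0<R\le\infty$. The model of Ref. [3] is the case $\lambda=1$, in units $\epsilon=\sigma=k_B=1$. Put $\beta=1/T$, $\kappa=1+1/R$, and $a=\int J\,d{\bf r}=4\pi e$.

We use the grand canonical ensemble with activity $e^{\beta\mu}$ and normalized spin integrals, in a periodic cube $\Lambda$ with nearest-image distances. The limit $\Lambda\to\infty$ is always taken first. The pressure $P(T,\mu,H)$ exists, is convex in $(\mu,H)$, and is the same for free boundaries [12]. The spontaneous magnetization per unit volume is $M=\partial P/\partial H$ at $H=0^+$. The density $\rho$ is any value between the one-sided derivatives $\partial P/\partial\mu$ at $H=0$.

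In terms of the modified Bessel functions $I_0$ and $I_1$, let

$$\omega(m)=\sup_x\,[xm-\ln I_0(x)]\ge m^2,\qquad g_t(m)=\omega(m)-m^2/t .\tag{3}$$

Since $I_1/I_0$ is strictly concave, $g_t$ has a unique minimizer $m(t)\in[0,1]$. This is the Curie-Weiss curve. It is continuous, is positive exactly for $t<1$, and tends to $m(0)=1$.

Let $f(\rho)$ be the free energy density of the fluid with potential $\phi$ alone. For $u=(\rho,{\bf m})$ with $|{\bf m}|\le\rho$, put $u\circ u'=\rho\rho'/R+{\bf m}\cdot{\bf m}'$. The MF grand potential is

$$W(u)=W_0(u)-\tfrac a2\,u\circ u,\qquad W_0(u)=f(\rho)-\mu\rho+T\rho\,\omega(|{\bf m}|/\rho).\tag{4}$$

Its minimum is denoted by $W_*$. We prove the following for every $R$.

**(A)** *Let $\lambda=1$ and $\rho\to\infty$, with $T\le\rho^2$ and $2T/(a\rho)\to t\in[0,\infty]$. Then $M/\rho\to m(t)$. If $t>1$, then at all sufficiently high densities $M=0$ exactly and the susceptibility is finite. The Curie temperature is thus*

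$$T_C=[\,2\pi e+o(1)\,]\,\rho .\tag{5}$$

**(B)** *Let $\lambda=1$, and let $\mu_0=\inf U/N$ over all finite configurations at $H=0$. If $\mu<\mu_0$, then $M=0$ at all sufficiently low $T$. If $\mu>\mu_0$, then $M$ stays above a positive constant as $T\to0$.*

**(C)** *Fix $T$ and $\mu$ such that all minimizers of $W$ have the same density $\bar\rho$, and put $t=2T/(a\bar\rho)$. As $\lambda\to\infty$, $\rho\to\bar\rho$ and $M\to\bar\rho\,m(t)$. In particular, $M>0$ at large finite $\lambda$ if $t<1$. If $t>1$ and $W-W_*\ge c(\rho-\bar\rho)^2$ near $\bar\rho$ for some $c>0$, then $M=0$ exactly at large finite $\lambda$.*

The conditions on $W$ in (C) are generic. The function $-W_*$ is convex in $\mu$, and every minimizing density is a subgradient of it. Uniqueness of $\bar\rho$ therefore fails only at the countably many MF first order transitions. The quadratic bound holds wherever $W_*$ is twice differentiable, that is, for almost every $\mu$.

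We begin with an *ordering criterion*. Divide $\Lambda$ into blocks $b$ of side $L\lambda$, with $L\ge1$, and mark each block good or bad according to the particle positions. Assume the following at $H=0$ for all large $\Lambda$.

(i) Any set $S$ of blocks is entirely bad with probability at most $\varepsilon^{|S|}$.

(ii) In each good block one can select particles and couplings $0\le K_{ij}\le\beta J(r_{ij})$ such that, under the weight $\exp\sum_{i<j}K_{ij}{\bf s}_i\cdot{\bf s}_j$, their total spin has length at least $A$ with probability at least $1-\varepsilon$.

(iii) $\beta A^2/\lambda^3\ge1/\varepsilon$.

Then

$$M\ge(1-\delta)\,A/(L\lambda)^3,\tag{6}$$

where $\delta$ depends only on $\varepsilon$ and $L$, and $\delta\to0$ as $\varepsilon\to0$.

The proof uses two inequalities for $XY$ models with nonnegative couplings and fields on a finite graph. First, $\langle s_i^x\rangle$ and $\langle{\bf s}_i\cdot{\bf s}_j\rangle$ are nonnegative and nondecreasing in all couplings and fields [13]. Second, if arbitrary phase shifts are inserted in the coupling and field terms, $|\langle{\bf s}_i\rangle|$ does not exceed the unshifted value of $\langle s_i^x\rangle$ [14,7].

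Draw the positions at $H=0$, freeze them, and apply a field $H'>0$. By the first inequality, the magnetization can only decrease if we keep just the selected particles and use the couplings $K_{ij}$ inside blocks. We may also lower the couplings between distinct blocks to $\beta\lambda^{-3}e^{-8L|b-b'|}\le\beta J$. Here $|b-b'|$ is the maximum norm on the lattice of blocks.

Write the selected spin of block $b$ as $A_b(\cos\theta_b,\sin\theta_b)$. In an isolated block, $\theta_b$ is uniform and independent of $A_b$. Given all the lengths, the angles therefore form an $XY$ model, whose partition function is nondecreasing in each $A_b$. So the law of $A_b$ given the other lengths is its isolated law reweighted by a nondecreasing function, and $A_b<A$ still has probability at most $\varepsilon$.

Call a block *active* if it is good and $A_b\ge A$. Any set $S$ is entirely inactive with probability at most $(2\varepsilon)^{|S|}$. The magnetization of block $b$ is at least $A\langle m_b\rangle$. Here $m_b=\langle\cos\theta_b\rangle$ in the $XY$ model on the active blocks with couplings $K_{bb'}=\varepsilon^{-1}e^{-8L|b-b'|}$, and $m_b=0$ if $b$ is inactive. The field is represented by couplings $K_g=\beta H'A$ to a ghost vertex of angle zero.

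To bound $m_b$ we adapt the estimator of Refs. [15,7] to paths that jump over inactive blocks. The paths are a variant of those in Ref. [16]. Take independent vectors ${\bf U}_{j,i}$, uniform in $[-1,1]^2$, and let the velocity at time $n\ge0$ be $2\sum_{j\ge0}2^{-j/4}{\bf U}_{j,\lfloor n/2^j\rfloor}$. The point $\Gamma_n-b$ has first coordinate $n$. Its other two coordinates are the integer parts of the sum of the first $n$ velocities. Each step has length at most 13.

Any $k\ge2^{j+1}-1$ consecutive times contain a whole dyadic interval of length $2^j$, whose vector is independent of the past. Given the past, the probability of being at a prescribed point $k$ steps later is thus at most $2^{-3j/2}/16$. The sum of these bounds over $k$ is at most $\sum_j2^{j+1}2^{-3j/2}/16<1/2$. Hence the number $X$ of times at which two independent paths coincide obeys ${\rm Prob}(X>k)\le2^{-k}$.

For active $b$, follow $\Gamma$ up to a time $\bar n$, join its successive active blocks, and join the last of them to the ghost. Now draw independent uniform angles $\theta$. For each edge $e=(b',b'')$, observe $\chi_e=\theta_{b'}-\theta_{b''}+\chi'_e$, with independent noise $\chi_e'$ of density proportional to $e^{K_e\cos\chi'_e}$. Given the observations, the angles follow our $XY$ model with phase shifts $\chi_e$. Put $w(K)=[I_0(K)/I_1(K)]^2$ and

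$${\cal T}=\mathbb E_\Gamma\prod_{e\in\Gamma}\sqrt{w(K_e)}\,e^{i\chi_e}.$$

Averaging over angles and noise gives $\mathbb E[{\cal T}e^{-i\theta_b}]=1$ and $\mathbb E|{\cal T}|^2=\mathbb E_{\Gamma,\Gamma'}\Omega$. Here $\Omega$ is the product of $w(K_e)$ over the edges common to two independent paths. The second inequality yields $1\le m_b\,\mathbb E|{\cal T}|$, so that

$$m_b\ge(\mathbb E_{\Gamma,\Gamma'}\Omega)^{-1/2}\ge1-\tfrac12(\mathbb E_{\Gamma,\Gamma'}\Omega-1).\tag{7}$$

We next average over the active set, putting $\Omega=1$ for inactive $b$. Let $\Omega_0$ be $\Omega$ without the ghost edge. A common edge starts at a coincidence of the paths. If it spans $k$ time steps, it skips $k-1$ inactive blocks of $\Gamma$ and has coupling at least $K_k=\varepsilon^{-1}e^{-104Lk}$. Different edges skip disjoint sets of blocks. Summing over the span at each coincidence gives, for fixed paths,

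$$\langle\Omega_0^2\rangle\le q_1^X,\qquad q_1=w(K_1)^2+\sum_{k\ge2}(2\varepsilon)^{k-1}w(K_k)^2 .$$

The function $w$ decreases to 1 and is bounded by a constant times $1+K^{-2}$. Thus $q_1\to1$ and $\mathbb E\,q_1^X\to1$ as $\varepsilon\to0$.

The ghost edge is common only if the paths coincide after time $\bar n/2$, or if the second half of $\Gamma$ is inactive. The probability of this vanishes as $\bar n\to\infty$. By the Schwarz inequality, the ghost factor is then negligible for any fixed $H'>0$. Equation (7) now gives $\langle m_b\rangle\ge1-\delta$ for large $\Lambda$.

Finally, let $Z(H)$ be the spin partition function at fixed positions. Jensen's inequality bounds $P(H)-P(0)$ below by the zero-field average of $T|\Lambda|^{-1}\ln[Z(H)/Z(0)]$. Since $\ln Z$ is even and convex, this is at least $(H-H')(1-\delta)A/(L\lambda)^3$ for $0<H'<H$. Letting $H'\to0$ proves (6).

Statement (B) follows quickly. If $\mu>\mu_0$, there is a bounded open set of configurations of some $N$ particles with $U<(\mu-c)N$, where $c>0$. We may take it invariant under global spin rotations. Choose $L$ so that these configurations fit in a block at a distance greater than $2^{1/6}$ from its faces, and call a block bad if it is empty.

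The inserted particles feel no repulsion from outside, and the nonmagnetic attraction only raises their weight. By Jensen's inequality over the global rotation, the exchange with outside spins cannot lower it. The block is therefore empty with conditional probability $O(e^{-c\beta})$, whatever the exterior. This gives (i). Conditions (ii) and (iii) hold at low $T$ with one selected particle and $A=1$, so (6) applies.

For $\mu<\mu_0$ we use the tree-graph bound [17]. If the pair energies $U_{ij}$ within every set of $N'$ particles sum to at least $\mu_0N'$, then on $N$ vertices

$$\Big|\sum_{\rm connected}\prod(e^{-\beta U_{ij}}-1)\Big|\le e^{-\beta\mu_0N}\sum_{\rm trees}\prod(1-e^{-\beta|U_{ij}|}).$$

There are $N^{N-2}$ trees. The Mayer series thus converges uniformly in the volume, for complex $H$, when

$$e^{1+\beta(\mu-\mu_0+|H|)}\int\min\{1,\beta(\phi+\kappa J)\}\,d{\bf r}<1 .$$

The integral is $O(\ln^3\beta)$. At low $T$, therefore, $P$ is analytic and even near $H=0$, and $M=0$. This proves (B). The same bound gives $M=0$ at any $T$ for sufficiently negative $\mu$.

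To reach the Curie line in (A) and (C), we need a sharper way to verify (ii). Fix $0<t'<1$ and divide each block into cubes $Q$ of side $\ell\lambda$. Call a block good if all but a fraction $\vartheta$ of its cubes contain at least $n$ particles, and assume

$$T\le t'an/(2\ell^3\lambda^3).\tag{8}$$

Select $n$ particles in each such cube. Take $K_{ij}=2p_{QQ'}/(t'n)\le\beta J(r_{ij})$, where $p_{QQ'}=a^{-1}(\ell\lambda)^3\min_{Q\times Q'}J$. The row sums of $p$ over the selected cubes are at most 1, and their mean deficit is $O(\ell+L^{-1}+\vartheta)$.

By Cramér's theorem and Laplace's method, as $n\to\infty$ the mean spins ${\bf z}_Q$ concentrate on the minimizers of

$$\sum_Q\omega(|{\bf z}_Q|)-\frac1{t'}\sum_{Q,Q'}p_{QQ'}\,{\bf z}_Q\cdot{\bf z}_{Q'}\ \ge\ \sum_Qg_{t'}(|{\bf z}_Q|).$$

Since $p>0$, all vectors in a minimizer point the same way. Comparison with a constant profile of length $m(t')$ shows that, for a minimizer, the mean of $g_{t'}(|{\bf z}_Q|)-\min g_{t'}$ is $O(\ell+L^{-1}+\vartheta)$. Hence, for any $\delta>0$ and all small enough $\ell$, $L^{-1}$, and $\vartheta$, conditions (ii) and (iii) hold at large $n$ with

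$$A=n(L/\ell)^3\,[m(t')-\delta].\tag{9}$$

It remains to control the positions, which can be done for (A) and (C) together. The minimum of $\sum_{i<j}4r_{ij}^{-12}$ over $N$ points in a unit cube is $[c_0+o(1)]N^5$, with $0<c_0<\infty$ [18]. In case (A), define $\bar\rho$ by $\mu=5c_0\bar\rho^4$ and let $\bar\rho\to\infty$ with $T\le\bar\rho^3$. In both cases put

$$\nu=\bar\rho\lambda^3,\qquad{\cal E}=\bar\rho^5,\qquad\zeta=\nu^{-1/3}.$$

From now on, $o(1)$ refers to $\nu\to\infty$, and multiplicative constants $c,C>0$ do not depend on $\nu$ or $\Lambda$.

Use *cells*, labeled by $c$, of side $h\simeq\lambda\nu^{-1/4}$, adjusted to divide the larger cubes. They have volume $v=h^3$ and center distances $r_{cc'}$. Let $u_c=(\rho_c,{\bf m}_c)$ be the particle number and total spin of a cell divided by $v$. Let $\Phi_c$ be the repulsive energy inside the cell, and let $\hat\Phi_c=\sum_{i\in c}\sum_{j\ne i}\phi(r_{ij})$ include all partners.

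In case (A), put $y_c=d_c=|\rho_c/\bar\rho-1|$. In case (C), fix a minimizer $\bar u$ of $W$, put $y_c=|u_c-\bar u|/\bar\rho$, and let $\bar\rho\,d_c$ be the distance from $u_c$ to the set of minimizers. Call a continuous function $F(u)$ of at most quadratic growth *admissible* if $F\le c_0y^2$ in case (A), or ${\cal E}F\le W-W_*$ in case (C).

For admissible $F$ and every set $S$ of cells, we claim the *replacement inequality*

$$\Big\langle\exp\beta\sum_{c\in S}\Big[v{\cal E}F(u_c)+\zeta\hat\Phi_c-v{\cal E}\sum_{c'\notin S}k_{cc'}y_{c'}^2\Big]\Big\rangle\le e^{o(1)\beta v{\cal E}|S|}.\tag{10}$$

The kernel $k\ge0$ is symmetric and satisfies $\sum_{c'}k_{cc'}e^{r_{cc'}/2\lambda}\le C$. The bound is uniform in $S$ and large $\Lambda$. It allows a field and a shift of $\mu$ of size up to $H_0$, where $H_0=\bar\rho$ in (A) and $H_0=1/\lambda$ in (C). The coarse graining behind it follows Refs. [10,19].

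First cut off the Yukawa singularity. Put $r_1=\min(1,\bar\rho^{-1/3})$ and $\tilde J=\min\{J,J(r_1)\}$. Since $\phi\ge r^{-12}$ for $r\le1$, for large $\nu$ we have

$$0\le J-\tilde J\le e\lambda^{-2}r_1^{11}\phi\le\zeta\phi/\kappa .\tag{11}$$

Take $j_{cc'}\propto\tilde J(r_{cc'})$ with $\sum_{c'}j_{cc'}=a$. Let $\Delta_{cc'}$ be the maximum of $|v\tilde J-j_{cc'}|$ over the two cells, with $j_{cc}$ added when $c=c'$. Then $\sum_{c'}\Delta_{cc'}e^{r_{cc'}/2\lambda}=o(1)$, because $h/\lambda\to0$, $v\max\tilde J\to0$, and $J'(r)e^{r/2\lambda}$ is integrable in three dimensions.

Define ${\cal H}(u)=-\frac v2\sum j_{cc'}u_c\circ u_{c'}$, summed over ordered pairs with at least one member in $S$. By (11), the energy $U_S$ of all terms involving particles in $S$ satisfies

$$U_S-\zeta\sum_S\hat\Phi_c\ge\sum_S\big[(1-3\zeta)\Phi_c-H_0v\rho_c\big]+{\cal H}(u)-\kappa v\sum_{c\in S,\,c'}\Delta_{cc'}\rho_c\rho_{c'} .\tag{12}$$

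Condition on everything outside $S$. The average of $\exp\beta\sum_S(v{\cal E}F+\zeta\hat\Phi_c)$ is then a ratio of two integrals over $S$. We bound the numerator by (12), and the denominator by a trial state.

In case (A), put $x_c=\rho_c/\bar\rho$ and $n_0=\bar\rho v\to\infty$. Since $h\to0$, the quoted energy asymptotics gives $\Phi_c\ge v{\cal E}\{[c_0-o(1)]x_c^5-o(1)\}$ for all occupation numbers. The attraction and field terms are $O(v\bar\rho^2)$ times expressions at most quadratic in the $x_c$, and $\bar\rho^2=o({\cal E})$. Moreover,

$$x^5-5x+4=(x-1)^2(x^3+2x^2+3x+4).$$

The sum over particle numbers costs only $e^{v|S|}$. The numerator is therefore at most $\exp\{\beta v{\cal E}[4c_0+o(1)]|S|\}$, times an exterior factor of the form subtracted in (10).

For the denominator, take in each cell an optimal configuration of $\lfloor n_0\rfloor$ points in the concentric cube of side $(1-n_0^{-1/8})h$. No pair energy exceeds the total, so the separations are at least of order $hn_0^{-5/12}$. Moving each point within a ball of radius $h/n_0$ thus changes the energy by a factor $1+o(1)$. The entropy cost is $O(n_0\ln\bar\rho)=o(\beta v{\cal E})$.

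The repulsion from another cell $c'$ is at most $Cv{\cal E}n_0^{-3/2}x_{c'}(h/r_{cc'})^{12}$, and it vanishes for $r_{cc'}>2$. Jensen's inequality over uniform spins removes the exchange and field terms. The nonmagnetic attraction can be dropped. The denominator is hence at least $\exp\{\beta v{\cal E}[4c_0-o(1)]|S|\}$, divided by an exterior factor of the same form. This proves (10) in case (A).

In case (C), let $\bar{\cal H}$ be ${\cal H}$ with $u_c$ replaced by $\bar u$ inside $S$. Expanding about $\bar u$, and applying $2u\circ u'\le u\circ u+u'\circ u'$ to the deviations, gives

$${\cal H}(u)\ge\bar{\cal H}-\frac{va}2\sum_S(u_c\circ u_c-\bar u\circ\bar u)-\frac{\kappa v\bar\rho^2}2\sum_{c\in S,\,c'\notin S}j_{cc'}y_{c'}^2 .$$

Up to $e^{-\beta\bar{\cal H}}$ and an exterior factor, the numerator is now bounded by a product of single-cell integrals.

Here $v\to\infty$. The canonical partition function for $\phi$ is $\exp\{-\beta v[f(\rho_c)+o(1)]\}$, uniformly for bounded $\rho_c$, and $f$ is continuous in density and temperature [12]. Large densities are negligible: dividing a cell into about $v\rho_c/2$ small cubes and counting pairs within them gives $\Phi_c\ge cv\rho_c^5$ for large $\rho_c$. Cramér's theorem and Laplace's method then bound each integral by

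$$\exp\beta v\big[\sup({\cal E}F-W)-\tfrac a2\,\bar u\circ\bar u+o(1)\big]\le e^{-\beta v[W_0(\bar u)-o(1)]}.$$

For the denominator, put $\lfloor v\bar\rho\rfloor$ particles in each cell, at a distance greater than $2^{1/6}$ from its faces. Distribute them canonically for $\phi$, and give them independent, exponentially tilted spins with mean $\bar{\bf m}/\bar\rho$. The Gibbs variational principle gives the lower bound

$$\exp\Big\{-\beta\Big[\bar{\cal H}+v|S|\big(W_0(\bar u)+o(1)\big)+Cv\sum_{c\in S,\,c'\notin S}(\Delta_{cc'}+j_{cc'}/v)\,y_{c'}^2\Big]\Big\}.$$

The terms $\bar{\cal H}$ and $W_0(\bar u)$ cancel in the ratio, and (10) follows.

The exterior term in (10) can be removed by a probabilistic version of hole filling [20]. Suppose that $F=F_0+\xi y^2-\gamma$ is admissible, with $F_0\ge0$, $\xi>0$, and $\gamma\ge0$. Put

$$D_c=\beta\big[v{\cal E}(F_0+\xi y_c^2)+\zeta\hat\Phi_c\big].$$

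Choose $0<\eta\le1/4$, depending on $\xi$ but not on $\nu$, so that $\sum_{c'}k_{cc'}(e^{\eta r_{cc'}/\lambda}-1)\le\xi/2$. Let $0\le w_c\le1$ be any weights with $w_c\le w_{c'}e^{\eta r_{cc'}/\lambda}$.

Apply (10) to the level sets $\{c:w_c>x\}$, and average over $0<x<1$ by Hölder's inequality. The subtracted term becomes at most $\xi^{-1}\sum k_{cc'}(w_c-w_{c'})_+D_{c'}\le\frac12\sum w_cD_c$. We obtain the *concentration estimate*

$$\Big\langle\exp\tfrac12\sum_cw_cD_c\Big\rangle\le\exp\Big\{[\gamma+o(1)]\,\beta v{\cal E}\sum_cw_c\Big\}.\tag{13}$$

We can now derive the magnetization. For any $\delta_1>0$ there is $c_1>0$ such that $F_0=c_1(d-\delta_1)_+$ and $\gamma=C\xi$ give an admissible $F$ for all small $\xi$. This is immediate in case (A). In case (C) it holds because $W$ is lower semicontinuous, is minimal only at $d=0$, and grows at least as $\rho^5$.

Taking $w_c=1$ in (13) and using Jensen's inequality shows that $\langle d_c\rangle\to0$. This remains true with the allowed field and shift of $\mu$, so convexity gives $\rho/\bar\rho\to1$. In case (C) it also gives $\limsup M\le\bar\rho\,m(t)$. In case (A), monotonicity of $\rho$ in $\mu$ shows that the limit in the statement lies in the regime treated here.

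Let $t<t'<1$ and $\delta>0$, and fix $\ell$ and $\vartheta$ as required for (9). Put $n=\lfloor(1-2\delta_1)\bar\rho\,\ell^3\lambda^3\rfloor$, with $\delta_1$ so small that (8) eventually holds. In a bad block the mean of $F_0$ is at least $c_1\vartheta\delta_1$.

For a union $S$ of blocks, take $w_c=e^{-\eta\,{\rm dist}(c,S)/\lambda}$. If $L$ is large in terms of $\eta$, then $\sum w_c$ is at most twice the number of cells in $S$. Markov's inequality and (13) give condition (i) with

$$\varepsilon=\exp\big\{-\beta{\cal E}(L\lambda)^3\,[\,c_1\vartheta\delta_1/2-2C\xi-o(1)\,]\big\}.$$

Choose $\xi$ small, then $L$ large, and then let $\nu\to\infty$. This bound tends to zero, so (i)–(iii) eventually hold with any prescribed $\varepsilon>0$. Equations (6) and (9) apply. Letting $\delta,\delta_1\to0$ and $t'\to t$ yields $\liminf M/\bar\rho\ge m(t)$ in both cases.

The matching upper bound in case (A) is trivial for $t=0$. For $0<t\le1$, take $H=\tau\bar\rho$ with $0<\tau\le1$. Jensen's inequality bounds $P(H)-P(0)$ above by the average of $T|\Lambda|^{-1}\ln[Z(H)/Z(0)]$ in the field $H$. Put $\Pi(\tau)=\max_m[\tau m-\frac12at\,g_t(m)]$. Then

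$$T\ln Z(H)\le v\bar\rho^2\sum_c\big[\Pi(\tau)+o(1)+C(y_c+y_c^2)\big]+\sum_{i<j}(J-\tilde J),$$

$$T\ln Z(0)\ge v\bar\rho^2\sum_c\big[\Pi(0)-o(1)-C(y_c+y_c^2)\big].$$

The first bound follows from $\sum j_{cc'}{\bf m}_c\cdot{\bf m}_{c'}\le a\sum|{\bf m}_c|^2$ and Laplace's method for $\lfloor n_0\rfloor$ spins in each cell. The terms in $y_c$ account for the actual particle number. The second bound follows from independent trial spins with mean of length $m(t)$.

By (13) with $F=c_0y^2$, we have $\langle y_c^2\rangle=o(1)$ and $\zeta\langle\hat\Phi_c\rangle=o(v{\cal E})$. By (11), the average of the sum of $J-\tilde J$ is then $o(\bar\rho^{5/3})|\Lambda|$. Hence $\limsup M/\bar\rho\le[\Pi(\tau)-\Pi(0)]/\tau$, which tends to $m(t)$ as $\tau\to0$.

We turn to the *exact* vanishing of $M$ for $t>1$. Now $F=\xi y^2$, with $\gamma=0$, is admissible for some fixed $\xi>0$. In case (C) this follows from the assumed quadratic bound and from $W(\rho,{\bf m})-W(\rho,0)\ge(T/\rho-a/2)|{\bf m}|^2$, together with the uniqueness of the minimizer and the growth of $W$.

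Use blocks of side $\lambda$, write $r_{cb}$ for the distance between the centers of a cell and a block, and define

$$\Theta_b=\frac1{{\cal E}\lambda^3}\sum_ce^{-\eta r_{cb}/\lambda}\big[v{\cal E}(\rho_c/\bar\rho-1)^2+\zeta\hat\Phi_c\big].$$

For a set $S$ of blocks, apply (13) with $w_c=C^{-1}\sum_{b\in S}e^{-\eta r_{cb}/\lambda}$. For $0\le H\le H_0$ this gives

$$\Big\langle\exp{\cal N}\sum_{b\in S}\Theta_b\Big\rangle\le e^{o({\cal N})|S|},\tag{14}$$

where ${\cal N}$ is a constant multiple of $\beta{\cal E}\lambda^3$, so that ${\cal N}\ge c\nu$.

Fix small $\Theta_0,\alpha>0$, and call a block *regular* if $\Theta_b\le\Theta_0$. Put $G_{ij}=\tanh[\beta J(r_{ij})/2]$ and $V_i=\sum_{j\ne i}G_{ij}e^{\alpha r_{ij}/\lambda}$. Let particle $i$ lie in block $b$. Since $J^2$ is integrable, the Schwarz inequality bounds the contribution to $V_i$ of cells farther than $4h$ by

$$\tfrac12\beta\bar\rho\,\big[a+C\alpha+C\sqrt{\Theta_b}+o(1)\big].$$

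If $b$ is regular, the nearer cells have $\zeta\hat\Phi_c\le C{\cal E}\lambda^3$. Their particles are then separated by at least $r_2=c\bar\rho^{-1/3}\nu^{-1/9}$, and they contribute at most $C\beta\lambda^{-2}h^2/r_2^3=O(\beta\bar\rho\,\nu^{-1/6})$. As $\beta\bar\rho a/2\to1/t<1$, we can choose $\Theta_0$ and $\alpha$ so that $V_i\le q<1$ in all regular blocks.

Any block, together with the cells within $4h$ of it, holds at most $C\nu(1+\sqrt{\Theta_b})$ particles. Using $G_{ij}\le1$ for the near cells, we find $\sum_{i\in b}V_i\le C\nu^2(1+\Theta_b)$ for every block.

At fixed positions, $XY$ pair correlations are bounded by those of the Ising model with all couplings halved [21], including the couplings to the ghost. Contracting each irregular block to one vertex only increases the Ising correlations, by Griffiths' inequality. These correlations are in turn bounded by the sum over self-avoiding walks of the products of hyperbolic tangents of the couplings [22].

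Split a walk from block $b_0$ to the ghost at the distinct irregular blocks $b_1,\dots,b_p$ that it visits, with $b_1=b_0$ if $b_0$ is irregular. Each stretch through regular blocks sums to a geometric series in $q$. The exponential weight in $V_i$ supplies a factor $Ce^{-\alpha|b_k-b_{k-1}|}$. Therefore

$$\sum_{i\in b_0}\langle s_i^x\rangle\le C\beta H\nu(1+\Theta_{b_0})\sum_{p\ge0}\ \sum_{b_1,\dots,b_p}\ \prod_{k=1}^pC\nu^2(1+\Theta_{b_k})\,e^{-\alpha|b_k-b_{k-1}|}.$$

For large $\nu$ and an irregular block, $C\nu^2(1+\Theta_b)\le e^{{\cal N}\Theta_b/2-{\cal N}\Theta_0/4}$. Also $1+\Theta_{b_0}\le e^{{\cal N}\Theta_{b_0}/2}$. Averaging over positions with (14) bounds the term of order $p$ by $C\beta H\nu\,e^{o({\cal N})(p+1)}(Ce^{-{\cal N}\Theta_0/4})^p$, and the series converges.

The magnetization per unit volume is thus at most a constant times $H$, uniformly in $\Lambda$. Hence $M=0$ and the susceptibility is finite. This completes the proof of (A) and (C).

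Several features of the numerical diagrams [3] are not covered. We have not shown that each isotherm has only one magnetic transition, nor determined its order. Near a MF first order line, (C) gives a change of density and magnetization within an interval of $\mu$ that shrinks to zero, but it does not prove a discontinuity at finite $\lambda$. Tricritical and van Laar points are not treated. The thresholds in $\rho$, $T$, and $\lambda$ are not evaluated, so integral equations and simulations remain necessary at moderate densities.

In conclusion, the $XY$ spin fluid has been shown to be paramagnetic at low density and ferromagnetic at high density at *every* temperature. Its Curie line starts at $\mu=\mu_0$ and obeys Eq. (5) at high density. At long screening length the spontaneous magnetization converges to its MF value, so the zero-field and long-range limits commute away from the MF first order lines. These results are independent of any closure and give exact conditions against which approximate theories can be tested.

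---

[1] P. C. Hemmer and D. Imbro, Phys. Rev. A **16**, 380 (1977).

[2] W. Fenz *et al.*, Phys. Rev. E **68**, 061510 (2003).

[3] I. P. Omelyan, W. Fenz, I. M. Mryglod, and R. Folk, Phys. Rev. Lett. **94**, 045701 (2005), arXiv:cond-mat/0409715; Phys. Rev. E **72**, 031506 (2005).

[4] C. Gruber and R. B. Griffiths, Physica A **138**, 220 (1986).

[5] H.-O. Georgii and V. A. Zagrebnov, J. Stat. Phys. **93**, 79 (1998).

[6] C. Gruber, H. Tamura, and V. A. Zagrebnov, J. Stat. Phys. **106**, 875 (2002).

[7] C. Garban and T. Spencer, J. Math. Phys. **63**, 093302 (2022).

[8] P. Dario and C. Garban, arXiv:2311.16546.

[9] M. Disertori and M. Mihailescu, arXiv:2609.02618.

[10] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966).

[11] M. Cassandro and E. Presutti, Markov Process. Relat. Fields **2**, 241 (1996); A. Bovier and M. Zahradník, J. Stat. Phys. **87**, 311 (1997).

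[12] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969); Commun. Math. Phys. **18**, 127 (1970); M. E. Fisher and J. L. Lebowitz, *ibid.* **19**, 251 (1970).

[13] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[14] A. Messager, S. Miracle-Solé, and C. Pfister, Commun. Math. Phys. **58**, 19 (1978).

[15] E. Abbe, L. Massoulié, A. Montanari, A. Sly, and N. Srivastava, Math. Stat. Learn. **1**, 227 (2018).

[16] I. Benjamini, R. Pemantle, and Y. Peres, Ann. Probab. **26**, 1198 (1998); O. Häggström and E. Mossel, *ibid.* **26**, 1212 (1998).

[17] A. Procacci and S. A. Yuhjtman, Lett. Math. Phys. **107**, 31 (2017); D. Ueltschi, arXiv:1705.05353, Theorem 1.

[18] D. P. Hardin and E. B. Saff, Adv. Math. **193**, 174 (2005).

[19] E. Presutti, *Scaling Limits in Statistical Mechanics and Microstructures in Continuum Mechanics* (Springer, Berlin, 2009).

[20] K.-O. Widman, Manuscripta Math. **5**, 299 (1971).

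[21] M. Aizenman and B. Simon, Phys. Lett. A **76**, 281 (1980).

[22] M. E. Fisher, Phys. Rev. **162**, 480 (1967).
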